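\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

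\title{A Short Proof of Universality for Diagonal Eigenvector Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osman's theorem that the joint distribution of an eigenvalue of a non-Hermitian Wigner matrix and its diagonal overlap is universal. The proof covers the bulk and the edge, complex matrices and real eigenvalues of real matrices, and gives a polynomial rate for Lipschitz test functions. The main idea is to apply the Lindeberg method to the vector of all minors of $X-z$, which determines the eigenvalues and the overlaps and is affine in each entry of $X$. No multi-resolvent local law is needed.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Let $z_n$ be a simple eigenvalue of an $N\times N$ matrix $X$, with unit left and right eigenvectors $\bu_n$ and $\bv_n$. Its diagonal overlap
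\[
O_{nn}:=|\bu_n^*\bv_n|^{-2}
\]
is the square of its condition number. Chalker--Mehlig \cite{CM} found the mean overlap in the complex Ginibre ensemble. The limiting distribution in the bulk is due to Bourgade--Dubach \cite{BD} and Fyodorov \cite{F18}. The latter also treated the edge and the real eigenvalues of real Ginibre matrices. For general entries, lower and upper bounds were proved by Cipolloni--Erd\H{o}s--Henheik--Schr\"oder \cite{CEHS} and Erd\H{o}s--Ji \cite{EJ}.

Osman \cite{O24} proved that the Ginibre limits are universal. As in Maltsev--Osman \cite{MO}, the limit is first computed for matrices with a small Gaussian component, which is then removed by the moment matching method of Tao--Vu \cite{TV}. For the second step, the overlap is approximated by a trace of two resolvents and inserted in Girko's formula. This requires a bound on the least non-zero singular value of $X-z_n$ and bounds on the inner products of left and right singular vectors. At the edge the latter rest on new multi-resolvent local laws, whose proof is the longest part of \cite{O24}. The recent extension \cite{O26} to complex eigenvalues of real matrices takes the same route, and we know of no other proof. Our purpose is to give one that avoids these ingredients.

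\subsection{Main Results}
\paragraph{Notation} We set $\F=\mbb R$ if $\beta=1$, $\F=\mbb C$ if $\beta=2$, and $b=\beta/2$. A standard Gaussian in $\F$ has density $(b/\pi)^be^{-b|x|^2}$; standard Gaussian vectors and matrices have independent entries of this kind. For a matrix $A$ we write $|A|^2=A^*A$ and $\Tr A=N^{-1}\tr A$, and $\|A\|$, $\|A\|_2$ are the operator and Frobenius norms. For $x\in\mbb R^\beta$, $\Delta(x)$ is $1$ if $\beta=1$ and $x_1-x_2$ if $\beta=2$. We write $x\lesssim y$ for $x\le Cy$. An event has very high probability if its complement has probability $O(N^{-D})$ for every $D$. Finally, $x\prec y$ or $x=O_\prec(y)$ means that for every $\xi>0$ we have $|x|\le N^\xi y$ with very high probability.

\begin{definition}
A \textbf{non-Hermitian Wigner matrix} $X=(x_{jk})\in\F^{N\times N}$ has independent entries with
\[
\E x_{jk}=0,\qquad \E|x_{jk}|^2=N^{-1},\qquad \E|N^{1/2}x_{jk}|^p\le C_p\quad(p>2).
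\]
If $\beta=2$, then $\Re x_{jk}$ and $\Im x_{jk}$ are independent and each has variance at least $c/N$.
\end{definition}
The last condition makes precise what ``complex entries'' means in \cite{O24}. It holds under the usual normalisation $\E x_{jk}^2=0$, and some such condition is needed to exclude matrices that are essentially real.

Fix $z_0\in\F$ with $|z_0|<1$ (the \emph{bulk}) or $|z_0|=1$ (the \emph{edge}). We use the local coordinate $w$ given by $z=z_0+N^{-1/2}w$, so that $z_n$ corresponds to $w_n$. The rescaled overlap is
\[
S_n:=\frac{O_{nn}}{N(1-|z_n|^2)}\quad\text{in the bulk},\qquad S_n:=\frac{O_{nn}}{N^{1/2}}\quad\text{at the edge}.
\]
At a multiple eigenvalue $S_n$ may be given any value. With $v_1=2\sqrt{2\pi}$, $v_2=\pi$ and $\delta=N^{1/2}(|z|^2-1)$, the limiting densities in the bulk and at the edge are respectively
\begin{align}
\rho(w,s)&:=\frac{e^{-\frac{\beta}{2s}}}{v_\beta s^{\beta+1}},\label{eq:rhoBulk}\\
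\rho(w,s)&:=\frac{e^{-\frac{\beta}{4s^2}(1-2\delta s)}}{v_\beta(2\pi)^{b}s^{2\beta+1}}\det\left[\int_\delta^\infty x^{j+k-2}e^{-x^2/2}\bigl(1+s(x-\delta)\bigr)\,\dd x\right]_{j,k=1}^\beta.\label{eq:rhoEdge}
\end{align}

\begin{theorem}\label{thm1}
Let $X$ be a non-Hermitian Wigner matrix. Let $f$ be Lipschitz and compactly supported on $\F$, and let $g$ be bounded and Lipschitz on $[0,\infty)$. There is a $\tau>0$ such that, both in the bulk and at the edge,
\begin{equation}\label{eq:main}
\E\sum_{z_n\in\F}f(w_n)g(S_n)=\int_\F\int_0^\infty f(w)g(s)\rho(w,s)\,\dd s\,\dd w+O(N^{-\tau}).
\end{equation}
\end{theorem}
This is \cite[Theorem 1.1]{O24}, where $f\in C^2$ and $g\in C^5$ have compact support. Replacing $\delta$ by its limit $2\Re(\bar z_0w)$ changes the integral by $O(N^{-1/2})$. By linearity we assume from now on that $f,g\ge0$.

The proof is built around the following object. Let
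\[
\eta:=N^{-1}\quad\text{in the bulk},\qquad\eta:=N^{-3/4}\quad\text{at the edge},
\]
and fix $r$ such that $f$ is supported in $|w|\le r-1$. Let $\Psi(w)=\Psi_X(w)$ be the vector of all $N\times N$ minors of the $N\times2N$ matrix $(X-z,\ \eta1_N)$, multiplied by $e^{-N^{1/2}\bar z_0w}$. It is holomorphic in $w$, and by the Cauchy--Binet formula
\begin{equation}\label{eq:CB}
|\Psi(w)|^2=e^{-2N^{1/2}\Re(\bar z_0w)}\det(|X-z|^2+\eta^2).
\end{equation}
We give it the norm $\|\Psi\|^2:=\int_{|w|<r+2}|\Psi(w)|^2\,\dd^2w$, where the integral is over a complex disk for both values of $\beta$. Up to the exponential factor, one component $p(w)$ of $\Psi(w)$ is $\det(X-z)$, and a group $\bc(w)$ of $N^2$ components consists of the cofactors of $X-z$ times $\pm\eta$. At a simple eigenvalue the adjugate of $X-z_n$ is $\prod_{m\ne n}(z_m-z_n)\cdot\bv_n\bu_n^*/\bu_n^*\bv_n$. Hence
\begin{equation}\label{eq:overlap}
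p(w_n)=0,\qquad\frac{|\bc(w_n)|^2}{|p'(w_n)|^2}=N\eta^2O_{nn}=\begin{cases}(1-|z_n|^2)S_n&\text{in the bulk},\\S_n&\text{at the edge}.\end{cases}
\end{equation}

Because $\Psi$ is affine in each entry of $X$, a four moment theorem for smooth functions of $\Psi/\|\Psi\|$ takes only a few lines. By \eqref{eq:overlap}, the sum in \eqref{eq:main} is such a function unless $p$ is close to having a double zero. This is ruled out by our second result.
\begin{theorem}\label{thm2}
Let $X$ be a non-Hermitian Wigner matrix. There is a $c>0$ such that
\[
\P\bigl(|p(w)|\le\epsilon\|\Psi\|\bigr)\prec\epsilon^\beta,
\]
uniformly in $\epsilon\in[N^{-c},1]$ and $w\in\F$ with $|w|\le r+1$.
\end{theorem}

The Gauss-divisible computation is shortened too. Its starting point \eqref{eq:KR} is equivalent to the partial Schur decomposition \cite{EKS,F18} followed by a change of variables from \cite{O24}; see \cite{F25} for related Kac--Rice formulas. We write the integrals over the two eigenvectors in terms of normalised Gaussian vectors, a device used for spherical integrals by Guionnet--Ma\"ida \cite{GM}. Choosing the covariances to depend on the variables of a duality formula makes all exponentially large factors cancel exactly, and the ordinary central limit theorem then gives the answer. Expansions in minors have been used for regularised determinants in \cite{FPZ,CFG}, and the characteristic polynomial is studied as a random holomorphic function in \cite{BCG}. To our knowledge, the use of $\Psi$ in a comparison argument is new.

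Section \ref{sec:prep} states the results we quote, none of which concerns eigenvectors, and introduces the Gauss-divisible matrix. Sections \ref{sec:thm1} and \ref{sec:thm2} prove the two theorems for this matrix, and Section \ref{sec:comp} transfers them to $X$. The appendix derives the trace estimates we need from the single-resolvent local law. No result of \cite{O24} is used. In particular we neither need nor reprove its auxiliary Theorems 1.2 and 1.3.

\section{Gauss-divisible Matrices}\label{sec:prep}
Let $G_z(iy)$ be the resolvent at $iy$ of $\left(\begin{smallmatrix}0&X-z\\(X-z)^*&0\end{smallmatrix}\right)$. We quote the following facts. The cited theorems allow independent entries that are not identically distributed.
\begin{proposition}\label{prop:known}
Let $X$ be a non-Hermitian Wigner matrix. There is a $c>0$ such that:
\begin{enumerate}[i)]
\item for every small $\xi>0$ we have $\max_{\mu,\nu}|G_z(iN^\xi\eta)_{\mu\nu}|\prec1$, uniformly in $|z-z_0|\lesssim N^{-1/2}$. Moreover, uniformly in $|z-z_0|\le c$ and $\theta\in[N^{-1},N^2]$,
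\[
\Tr{(|X-z|^2+\theta)^{-1}}=m+O_\prec\Bigl(\frac1{N\theta}\Bigr),
\]
where $m$ is the unique positive solution of $1/m=\theta(1+m)+|z|^2/(1+m)$;
\item with very high probability $\|X\|\lesssim1$. If $1+N^{-c}\le|z|\le2$, then with very high probability $\|(X-z)^{-1}\|\lesssim(|z|-1)^{-3/2}$;
\item $\#\{n:|w_n|\le r\}\prec1$.
\end{enumerate}
\end{proposition}
Part i) is the local law, \cite[Theorem 5.2]{AEK18} in the bulk and \cite[Theorem 5.2]{AEK21} at the edge. By the usual grid argument it holds simultaneously in $z$ and $\theta$. Part ii) is \cite[Theorem 4.7]{AEKN}, which excludes eigenvalues of the Hermitisation at distance $N^{-c'}$ from the support of its limiting density. That support is explicit, and for $|z|>1$ it has a gap of order $(|z|-1)^{3/2}$ around zero \cite{BYY}. Part iii) follows from the local circular law \cite[Theorem 2.3 and Remark 2.5]{AEK21}. The anticoncentration condition there is implied by our variance and fourth moment bounds.

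The function $y\Im G_{\mu\mu}(iy)$ is increasing, and $|\partial_yG_{\mu\nu}(iy)|\le(\Im G_{\mu\mu}\Im G_{\nu\nu})^{1/2}/y$. Integrating from $\eta$ to $N^\xi\eta$, with $\xi$ arbitrary, we get from i) that
\begin{equation}\label{eq:Gbound}
\sup_{|w|\le r+2}\max_{\mu,\nu}|G_z(i\eta)_{\mu\nu}|\prec1.
\end{equation}

Let $t=N^{-\kappa}$ for a small fixed $\kappa>0$, let $\sigma^2=t/N$, and set
\[
M:=\sqrt{1-t}\,\wt X+\sigma Y.
\]
Here $Y$ is a standard Gaussian matrix and $\wt X$ is an independent non-Hermitian Wigner matrix. As in \cite{EYY}, we choose $\wt X$ so that the entries of $M$ and $X$ have the same moments up to order three, and fourth moments that differ by $O(t/N^2)$. To do so, let $m_2,m_3,m_4$ be the moments of $N^{1/2}\Re x_{jk}$, and put
\[
\wt m_2=\frac{m_2-t/\beta}{1-t},\qquad\wt m_3=\frac{m_3}{(1-t)^{3/2}},\qquad\wt m_4=\max\Bigl\{m_4,\ \wt m_2^2+\frac{\wt m_3^2}{\wt m_2}\Bigr\}.
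\]
Then $\wt m_4=m_4+O(t)$, because $m_4\ge m_2^2+m_3^2/m_2$. These are the moments of a centred law supported on $0$ and the two roots of $x^2-sx+s^2-\wt m_4/\wt m_2$, where $s=\wt m_3/\wt m_2$. For $\beta=2$ we treat the imaginary parts in the same way.

Define
\[
A=A_z:=\sqrt{1-t}\,\wt X-z,\qquad H=H_z(\theta):=(A^*A+\theta)^{-1},\qquad\wt H=\wt H_z(\theta):=(AA^*+\theta)^{-1}.
\]
We parametrise $\theta$ by a variable $x$ through
\begin{equation}\label{eq:x}
\theta=t^2(1-|z|^2)+\frac{tx}{\alpha\sqrt N},\qquad\text{where}\quad\alpha^{-2}:=t^2+2t(1-t)(1-|z_0|^2).
\end{equation}
We have $1\le\alpha\le1/t$, and $\alpha=1/t$ at the edge. For $|z-z_0|\lesssim N^{-1/2}$, the value $\theta_0:=t^2(1-|z_0|^2)$ corresponds to $x=O(1)$.

In most error terms we can afford to lose powers of $t$. We write $O_t(y)$ for a quantity bounded by $t^{-C}y$ (with very high probability, if it is random), and $x\approx y$ if $x-y=O_t(N^{-c})$. The exponents $C,c>0$ do not depend on $\kappa$. We fix $\kappa$ so small that each of the finitely many errors denoted by $\approx$ below is at most $t$.

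\begin{lemma}\label{lem:traces}
With very high probability the following holds, uniformly in $z\in\mbb C$ with $|z-z_0|\lesssim N^{-1/2}$ and in $|x|\le\log^2N$ with $\theta\ge0$. We have $\|A\|\lesssim1$, $\|H\|=O_t(1)$ and
\begin{gather}
t\Tr H=1-\alpha xN^{-1/2}+O_t(N^{-2/3}),\label{eq:H1}\\
t^2\Tr{H^2}\approx\alpha^2,\qquad\Tr{AH^2}\approx-\alpha^2z,\qquad\theta\Tr{H\wt H}\approx1-t^2\alpha^2|z|^2,\label{eq:H2}\\
\log\det(|A_z|^2+\theta_0)=\log\det(|A_{z_0}|^2+\theta_0)+2N\Re\bigl(\bar z_0(z-z_0)\bigr)+O(1).\label{eq:logdet}
\end{gather}
\end{lemma}
The proof is in Appendix \ref{app}. By the resolvent identity, $H$ and $\wt H$ vary by $O_t(N^{-1/2})$ in norm over this range of parameters.

We end with two identities. The first is a known duality for characteristic polynomials; see for instance \cite{Grela,MO}.
\begin{lemma}\label{lem:duality}
Let $B,K\in\mbb C^{n\times n}$ with $K>0$. Let $Y\in\F^{n\times n}$ and $q\in\mbb C$ be standard Gaussian. Then
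\begin{align}
\E|\det(B+\sigma Y)|^{2\beta}&=\frac{\sigma^{-2\beta^2}}{\beta!}\int_{(0,\infty)^\beta}\Delta^2(\theta)\prod_{j=1}^\beta e^{-\theta_j/\sigma^2}\det(|B|^2+\theta_j)\,\dd\theta,\label{eq:dual1}\\
\E\det\bigl(|B+\sigma YK^{1/2}|^2+\eta^2\bigr)&=\E\det\bigl(|B|^2+(\eta+\sigma q)(\eta+\sigma\bar qK)\bigr).\label{eq:dual2}
\end{align}
\end{lemma}
\begin{proof}
Let $l\le\beta$ and $T\in\mbb C^{2n\times2n}$. Write the $l$-th power of $\det\bigl(T+\sigma\left(\begin{smallmatrix}0&Y\\-Y^*&0\end{smallmatrix}\right)\bigr)$ as a Berezin integral over anticommuting vectors $(\phi_j,\psi_j)$, $j\le l$. If $Q\in\mbb C^{l\times l}$ is standard Gaussian, then
\[
\E e^{\sigma\sum_j(\bar\phi_jY\psi_j-\bar\psi_jY^*\phi_j)}=e^{\sigma^2\sum_{j,k}(\bar\phi_j\phi_k)(\bar\psi_k\psi_j)}=\E e^{\sigma\sum_{j,k}(Q_{jk}\bar\phi_j\phi_k+\bar Q_{jk}\bar\psi_k\psi_j)}.
\]
For real $Y$ we have $l=1$, and the additional terms in the first average are squares of monomials, which vanish. Thus $Y$ can be removed if $\sigma Q\otimes1_n$ and $\sigma Q^*\otimes1_n$ are added to the diagonal blocks of $1_l\otimes T$. For \eqref{eq:dual1}, take $l=\beta$ and $T=\left(\begin{smallmatrix}0&B\\-B^*&0\end{smallmatrix}\right)$, and use the singular value decomposition of $Q$; the $\theta_j$ are the eigenvalues of $\sigma^2Q^*Q$. For \eqref{eq:dual2}, take $l=1$ and $T=\left(\begin{smallmatrix}\eta&BK^{-1/2}\\-K^{-1/2}B^*&\eta K^{-1}\end{smallmatrix}\right)$, and multiply by $\det K$.
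\end{proof}

Second, let $A$ be any square matrix, with $H,\wt H$ defined from it as above, and let $(\bu,U)$ and $(\bv,V)$ be unitary matrices with first columns $\bu$ and $\bv$. Jacobi's complementary minor identity, applied to $\left(\begin{smallmatrix}\sqrt\theta&A\\-A^*&\sqrt\theta\end{smallmatrix}\right)$, gives
\begin{equation}\label{eq:P}
\frac{\det(|U^*AV|^2+\theta)}{\det(|A|^2+\theta)}=\theta\,(\bu^*\wt H\bu)(\bv^*H\bv)+|\bu^*AH\bv|^2=:P(\theta).
\end{equation}

In the next two sections we fix a realisation of $\wt X$ for which Lemma \ref{lem:traces} holds. The other realisations contribute $O(N^{-D})$ to both theorems.

\section{Proof of Theorem \ref{thm1} for Gauss-divisible Matrices}\label{sec:thm1}
\begin{proposition}\label{prop:gauss}
The matrix $M$ satisfies \eqref{eq:main} with error $O(t)$.
\end{proposition}
We first express the left-hand side through two Gaussian vectors. Let $z\in\F$ with $|w|\le r$, and let $x_-$ be the value of $x$ at which $\theta=0$. Thus $x_-=\delta$ at the edge and $x_-<-2\log N$ in the bulk. Put
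\[
I:=\{x:\ |x|\le\log N,\ x\ge x_-+t\}.
\]
Given $x_1,x_\beta\in I$ (a single variable if $\beta=1$), let $\theta_j,H_j,\wt H_j$ be the corresponding values of $\theta,H,\wt H$. Take independent standard Gaussians $\ba,\ba'\in\F^N$ and $\zeta\in\F$, and define
\begin{equation}\label{eq:uv}
\hat\bv=\sigma H_\beta^{1/2}\ba,\quad\bv=\frac{\hat\bv}{\|\hat\bv\|},\quad q=\frac{\sigma\zeta}{\sqrt{\theta_1\bv^*H_1\bv}},\quad\hat\bu=\sigma\wt H_1^{1/2}\ba'+qAH_1\bv,\quad\bu=\frac{\hat\bu}{\|\hat\bu\|}.
\end{equation}
Let $K=A(1-\bv\bv^*)A^*+\theta_1$. The rank one update formulas give
\begin{equation}\label{eq:K}
K^{-1}=\wt H_1+\frac{AH_1\bv\bv^*H_1A^*}{\theta_1\bv^*H_1\bv},\qquad\det K=\theta_1(\bv^*H_1\bv)\det(|A|^2+\theta_1).
\end{equation}
So, given $\ba$, the vector $\hat\bu$ is Gaussian with covariance $\sigma^2K^{-1}$. Let $S$ be $|\bu^*\bv|^{-2}$ rescaled in the same way as $S_n$, and set
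\[
y_\bu=t^{-1}\bu^*K\bu,\qquad y_\bv=t^{-1}\bv^*H_\beta^{-1}\bv,\qquad\omega(y)=(ye^{1-y})^{bN}\le1.
\]

\begin{lemma}\label{lem:formula}
For the matrix $M$, the left-hand side of \eqref{eq:main} equals $(1+O(t))\int_\F f(w)J(w)\,\dd w$, where
\begin{equation}\label{eq:J}
J(w)=c_\beta\frac{(Nt)^b}{\alpha^{\beta^2}}\int_{I^\beta}\Delta^2(x)\,\E\left[g(S)|\bu^*\bv|^\beta\,\omega(y_\bu)\omega(y_\bv)\frac{\prod_{j=1}^\beta P(\theta_j)}{(\theta_1\bv^*H_1\bv)^b}\right]\dd x
\end{equation}
and $c_1=1/(2\sqrt{2\pi})$, $c_2=1/(4\pi^2)$.
\end{lemma}
\begin{proof}
Almost surely the spectrum of $M$ is simple. A matrix with a marked eigenvalue $z\in\F$ can be written as $M=z+UBV^*$. Here $B\in\F^{(N-1)\times(N-1)}$, and $U,V$ complete the unit left and right eigenvectors $\bu,\bv$ to unitary matrices over $\F$. Nearby matrices have the form $z+(U-\bu\bx^*)B(V^*-\by\bv^*)$, with eigenvectors $\bu+U\bx$ and $\bv+V\by$. At $\bx=\by=0$,
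\[
(\bu,U)^*\,\dd M\,(\bv,V)=\begin{pmatrix}\bu^*\bv&\bu^*V\\U^*\bv&U^*V\end{pmatrix}\dd z+\begin{pmatrix}0&-\dd\bx^*B\\-B\,\dd\by&\dd B\end{pmatrix},
\]
so the Jacobian is $|\bu^*\bv|^\beta|\det B|^{2\beta}$. Each eigenvector ranges over a projective space of volume $\Omega=\pi^{b(N-1)}\Gamma(b)/\Gamma(bN)$. By the area formula, the expectation in \eqref{eq:main} is the integral against $f(w)\,\dd w$ of
\begin{equation}\label{eq:KR}
C_N\iint g(S)|\bu^*\bv|^\beta e^{-b(\|A\bv\|^2+\|V^*A^*\bu\|^2)/\sigma^2}\,\E|\det(U^*AV+\sigma Y')|^{2\beta}\,\dd\bu\,\dd\bv.
\end{equation}
Here $\dd\bu,\dd\bv$ are uniform probability measures on the sphere, $Y'$ is a standard Gaussian matrix of size $N-1$, and $C_N=N^{-b}\Omega^2(b/\pi\sigma^2)^{b(2N-1)}$.

Apply \eqref{eq:dual1} and pass to the variables $x_j$. The weight $\psi(x)=e^{-\theta/\sigma^2}\det(|U^*AV|^2+\theta)$ is log-concave on $x>x_-$. By interlacing, $\tr(|U^*AV|^2+\theta)^{-1}=\tr H+O(1/\theta)$, so \eqref{eq:H1} gives
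\[
(\log\psi)'(x)=-x+O(1)\qquad\text{for }|x|\le\log N,\ x\ge x_-+1.
\]
Hence $\psi$ is maximal at a point $O(1)$, it is comparable to its maximum on the unit interval to the right of that point, and $\psi(x)\lesssim e^{-|x|}\max\psi$. Restricting the $x_j$ to $I$ therefore changes the integral by a factor $1+O(t)$, uniformly in $\bu,\bv$. By \eqref{eq:P},
\begin{equation}\label{eq:large}
\prod_j\psi(x_j)=\prod_jP(\theta_j)\cdot\prod_je^{-\theta_j/\sigma^2}\det(|A|^2+\theta_j).
\end{equation}

For $T>0$, the direction $\bu$ of a Gaussian vector with covariance $\sigma^2T^{-1}$ has density $(\det T)^b(\bu^*T\bu)^{-bN}$ with respect to $\dd\bu$. Consequently
\[
\int F(\bu)e^{-b\bu^*T\bu/\sigma^2}\,\dd\bu=(t/e)^{bN}(\det T)^{-b}\,\E\bigl[F(\bu)\,\omega(t^{-1}\bu^*T\bu)\bigr].
\]
The exponent in \eqref{eq:KR} can be written using
\[
\|A\bv\|^2+\|V^*A^*\bu\|^2=\bv^*H_\beta^{-1}\bv+\bu^*K\bu-\theta_1-\theta_\beta.
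\]
We apply the previous formula to $\bu$ with $T=K$, and then to $\bv$ with $T=H_\beta^{-1}$. For both values of $\beta$ and any function $h$ we have $b(h(\theta_1)+h(\theta_\beta))=\sum_jh(\theta_j)$. So by \eqref{eq:K} the second product in \eqref{eq:large} cancels exactly, and the integral in \eqref{eq:J} remains. By Stirling's formula its prefactor is
\[
\frac{C_N(t/e)^{2bN}}{\beta!}\Bigl(\frac{\sqrt N}{\alpha}\Bigr)^{\beta^2}=\bigl(1+O(N^{-1})\bigr)\frac{\Gamma(b)^2b^{1-b}}{2\pi^{1+b}\beta!}\cdot\frac{(Nt)^b}{\alpha^{\beta^2}},
\]
and the numerical constant equals $c_\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
We show that $J(w)=\int g(s)\rho(w,s)\,\dd s+O(t)$. All estimates are uniform in $x\in I^\beta$. We have $\bv^*H_1\bv\gtrsim1$. In the bulk $\theta_1\gtrsim t^2$, so $q=O_t(N^{-1/2})$. At the edge $\theta_1\ge t^3N^{-1/2}$, so $q=O_t(N^{-1/4})$. The integrand in \eqref{eq:J} is bounded by a power of $N$, so we may work on events of very high probability. We use the standard bound $|\ba^*T\ba-\tr T|\prec\|T\|_2$ throughout.

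We begin with the factors $\omega$. Let $\Xi$ and $\Xi'$ be the centred versions of $N^{-1/2}\ba^*(tH_\beta-1)\ba$ and $N^{-1/2}\ba'^*(t\wt H_1-1)\ba'$. From \eqref{eq:H1} and $\|AH_1\bv\|^2=\bv^*H_1\bv-\theta_1\bv^*H_1^2\bv$ we get
\begin{align*}
N\|\hat\bv\|^2&=\|\ba\|^2+\sqrt N(\Xi-\alpha x_\beta)+O_t(N^{1/3}),\\
N\|\hat\bu\|^2&=\|\ba'\|^2+\sqrt N(\Xi'-\alpha x_1)+t|\zeta|^2/\theta_1+O_t(N^{1/3}).
\end{align*}
By definition $y_\bv=\|\ba\|^2/(N\|\hat\bv\|^2)$. Similarly $y_\bu=(\|\ba'\|^2+O_t(1))/(N\|\hat\bu\|^2)$, because $\sigma^{-2}\hat\bu^*K\hat\bu$ is the squared norm of the projection of $(\ba',\zeta)$ onto a hyperplane that depends only on $\bv$. Expanding $\log\omega$ about $1$ gives
\begin{equation}\label{eq:omega}
\omega(y_\bv)\approx e^{-\frac b2(\alpha x_\beta-\Xi)^2},\qquad\omega(y_\bu)\approx e^{-\frac b2(\alpha(x_1-\mu)-\Xi')^2},\qquad\mu:=\frac{|\zeta|^2}{x_1-x_-}.
\end{equation}
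In the eigenbases of $H_\beta$ and $\wt H_1$, the variables $\Xi$ and $\Xi'$ are sums of $N$ independent terms of size $O_t(N^{-1/2})$. By \eqref{eq:H1} and \eqref{eq:H2} their variances are $\approx(\alpha^2-1)/b$. The Berry--Esseen theorem and a Gaussian integral give, uniformly in $y\in\mbb R$,
\begin{equation}\label{eq:CLT}
\E e^{-\frac b2(\alpha y-\Xi)^2}\approx\E e^{-\frac b2(\alpha y-\Xi')^2}\approx\alpha^{-1}e^{-by^2/2}.
\end{equation}

Next, $\|\hat\bu\|\approx\|\hat\bv\|\approx1$, so \eqref{eq:H2} yields
\begin{equation}\label{eq:forms}
\bv^*H_j\bv\approx\bu^*\wt H_j\bu\approx\frac{\alpha^2}t,\qquad\bv^*AH_1\bv\approx-t\alpha^2z,\qquad\theta_1\bv^*\wt H_1\bv\approx t(1-t^2\alpha^2|z|^2).
\end{equation}
We will also use two elementary facts. First, $\lambda^bg(1/\lambda)$ changes by $O(\epsilon^{1/4})$ when $\lambda$ changes by $\epsilon\le1$; to see this, treat $\lambda\le2\sqrt\epsilon$ and $\lambda>2\sqrt\epsilon$ separately. Thus $1/S\approx\lambda$ implies $S^{-b}g(S)\approx\lambda^bg(1/\lambda)$. Second, $|\zeta|^2$ has density $b^b\Gamma(b)^{-1}\lambda^{b-1}e^{-b\lambda}$, and
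\begin{equation}\label{eq:const}
c_\beta\,\beta!\,\frac{b^b}{\Gamma(b)}=\frac1{v_\beta(2\pi)^b}.
\end{equation}

\paragraph{Bulk:} here $\mu\approx0$, $\bu^*AH_j\bv\approx0$ and $\theta_j\approx t^2(1-|z|^2)$. By \eqref{eq:K} and \eqref{eq:forms},
\[
P(\theta_j)\approx\alpha^4(1-|z|^2),\qquad\theta_1\bv^*H_1\bv\approx t\alpha^2(1-|z|^2),\qquad\bv^*K^{-1}\bv\approx t/\theta_1.
\]
The variable $\zeta_0=\bv^*\hat\bu/(\sigma^2\bv^*K^{-1}\bv)^{1/2}$ is a standard Gaussian independent of $\ba$, and the last estimate shows that $1/S\approx|\zeta_0|^2$. Given $\ba$, this variable depends only on $\zeta$ and on the component of $\ba'$ along $\wt H_1^{1/2}\bv$. Replacing that component by an independent copy changes $\Xi'$ by $O_t(N^{-1/2})$. So we may treat $\Xi,\Xi',\zeta_0$ as independent.

Insert these estimates, \eqref{eq:omega}, \eqref{eq:CLT} and $|\bu^*\bv|^\beta=(N(1-|z|^2)S)^{-b}$ in \eqref{eq:J}. The powers of $N$, $t$ and $1-|z|^2$ cancel. So do those of $\alpha$, because $\beta^2-3\beta+2=0$. We obtain
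\[
J(w)\approx c_\beta\,\E\bigl[|\zeta_0|^\beta g(|\zeta_0|^{-2})\bigr]\int_{I^\beta}\Delta^2(x)\prod_je^{-x_j^2/2}\,\dd x.
\]
The integral is $\beta!(2\pi)^b+O(t)$. Substituting $s=|\zeta_0|^{-2}$ and using \eqref{eq:const} gives \eqref{eq:rhoBulk}.

\paragraph{Edge:} here $\alpha=1/t$ and $\theta_j=t^2N^{-1/2}(x_j-\delta)$, so \eqref{eq:forms} gives
\[
N^{1/2}\theta_1\bv^*H_1\bv\approx(x_1-\delta)/t,\qquad N^{1/2}|q|^2\approx t^2\mu.
\]
The vector $\ba'$ contributes only $O_t(N^{-1/2})$ to $\bv^*\hat\bu$ and $\hat\bu^*AH_j\bv$. Since $H_1A^*AH_j=H_j-\theta_1H_1H_j$, it follows that
\[
N^{1/4}\bv^*\bu\approx-N^{1/4}qz/t,\qquad N^{1/4}\bu^*AH_j\bv\approx N^{1/4}\bar q/t^3.
\]
Hence $1/S\approx\mu$ and $N^{1/2}P(\theta_j)\approx t^{-4}(x_j-\delta+\mu)$. The variables $\Xi,\Xi',\mu$ are independent, and $|\bu^*\bv|^\beta=(N^{1/2}S)^{-b}$. Again all powers of $N$ and $t$ cancel in \eqref{eq:J}, and
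\[
J(w)\approx c_\beta\int_{I^\beta}\Delta^2(x)\,\E\left[\frac{\mu^bg(1/\mu)}{(x_1-\delta)^b}\,e^{-\frac b2(x_1-\mu)^2-\frac b2x_\beta^2}\prod_j(x_j-\delta+\mu)\right]\dd x.
\]
The density of $\mu$ is $b^b\Gamma(b)^{-1}(x_1-\delta)^b\mu^{b-1}e^{-b(x_1-\delta)\mu}$, so the right-hand side equals
\[
\frac{c_\beta b^b}{\Gamma(b)}\int_0^\infty g(1/\mu)\,\mu^{\beta-1}e^{-\frac b2\mu^2+b\delta\mu}\int_{I^\beta}\Delta^2(x)\prod_je^{-x_j^2/2}(x_j-\delta+\mu)\,\dd x\,\dd\mu.
\]
Replacing $I$ by $(\delta,\infty)$ costs $O(t)$. Andr\'eief's identity, the substitution $s=1/\mu$ and \eqref{eq:const} now give \eqref{eq:rhoEdge}.
\end{proof}

\section{Proof of Theorem \ref{thm2} for Gauss-divisible Matrices}\label{sec:thm2}
We deduce Theorem \ref{thm2} for $M$ from a bound on a ratio of determinants. No power of $t$ may be lost in this bound, because the comparison in Section \ref{sec:comp} gains only one.
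\begin{proposition}\label{prop:ratio}
Uniformly in $\epsilon\in[N^{-1},1]$ and in $z\in\F$, $z'\in\mbb C$ within $O(N^{-1/2})$ of $z_0$,
\begin{equation}\label{eq:ratio}
\E\frac{\det(|M-z'|^2+\eta^2)}{\det(|M-z|^2+\epsilon^2\eta^2)}\prec\epsilon^{\beta-2}e^{2N\Re(\bar z_0(z'-z))}.
\end{equation}
\end{proposition}
To apply it, let $D_\epsilon(w)$ be the denominator multiplied by $e^{-2N^{1/2}\Re(\bar z_0w)}$. Integrating over $z'$ and using \eqref{eq:CB}, we get $\E[\|\Psi_M\|^2/D_\epsilon(w)]\prec\epsilon^{\beta-2}$. As a polynomial in $\epsilon^2$, $D_\epsilon(w)$ has non-negative coefficients, so $D_\epsilon(w)\le|p(w)|^2+\epsilon^2|\Psi_M(w)|^2$. Moreover $|\Psi_M(w)|\lesssim\|\Psi_M\|$ for $|w|\le r+1$, by the mean value property. Thus $|p(w)|\le\epsilon\|\Psi_M\|$ implies $\|\Psi_M\|^2/D_\epsilon(w)\gtrsim\epsilon^{-2}$, and Markov's inequality gives
\begin{equation}\label{eq:smallballM}
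\P\bigl(|p(w)|\le\epsilon\|\Psi_M\|\bigr)\prec\epsilon^\beta,\qquad\epsilon\ge N^{-1},\quad w\in\F,\quad|w|\le r+1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
As in the supersymmetric computations of \cite{F18,O24}, we write the denominator as a Gaussian integral and apply duality to the numerator. Set
\[
k=2/\beta,\qquad h=z'-z,\qquad A=A_z,\qquad A'=A_{z'}=A-h,\qquad\gamma=\eta^2/\sigma^2.
\]
Note that $\gamma\le\alpha/\sqrt N$, with equality at the edge.

\paragraph{The denominator:} since $bk=1$, we have
\[
\det(|M-z|^2+\epsilon^2\eta^2)^{-1}=(b/\pi)^N\int_{\F^{N\times k}}e^{-b\|(M-z)\bx\|_2^2-b\epsilon^2\eta^2\|\bx\|_2^2}\,\dd\bx.
\]
Define
\[
\by=\sigma\bx(1_k+\sigma^2\bx^*\bx)^{-1/2},\qquad\Lambda=1_k-\by^*\by,\qquad K=1_N-\by\by^*=(1_N+\sigma^2\bx\bx^*)^{-1}.
\]
Completing the square shows that for any $F\ge0$
\[
\E\bigl[e^{-b\|(M-z)\bx\|_2^2}F(M-z)\bigr]=(\det\Lambda)^{bN}e^{-b\|A\by\|_2^2/\sigma^2}\,\E F(AK+\sigma YK^{1/2}).
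\]
The variable $\by$ ranges over $\{\Lambda>0\}$. Polar coordinates and $\sigma^2\bx^*\bx=\Lambda^{-1}-1$ give $\dd\bx=\sigma^{-2N}(\det\Lambda)^{-bN-(k+1)/2}\,\dd\by$. Now let $\by$ be random, with independent centred Gaussian columns of covariance $\sigma^2H_0$, where $H_0=H_z(\theta_0)$. The left-hand side of \eqref{eq:ratio} is then
\begin{equation}\label{eq:ratio2}
\frac{e^{\theta_0/\sigma^2}}{\det(|A|^2+\theta_0)}\,\E\bigl[\mc W(\Lambda)\mc D(\by)\bigr],
\end{equation}
where
\begin{align*}
\mc W(\Lambda)&=1_{\Lambda>0}\,(\det\Lambda)^{-(k+1)/2}\exp\bigl(-b\theta_0\sigma^{-2}\tr\Lambda-b\epsilon^2\gamma\tr(\Lambda^{-1}-1)\bigr)\le N^C,\\
\mc D(\by)&=\E_Y\det\bigl(|AK-h+\sigma YK^{1/2}|^2+\eta^2\bigr).
\end{align*}

Fix $\xi>0$ and let $\mc G=\{N^{-\xi}\epsilon^2\gamma\le\Lambda\le N^\xi\gamma\}$. We claim that for every $D$
\begin{equation}\label{eq:W}
\E[\mc W1_{\mc G^c}]\lesssim N^{-D},\qquad\E[\mc W1_{\mc G}]\lesssim N^\xi\epsilon^{\beta-2}(\sqrt N/\alpha)^{2k-1}.
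\end{equation}
If the lower bound in $\mc G$ fails, the second term in the exponent makes $\mc W$ negligible. In the bulk the first term does the same when the upper bound fails, because $\theta_0\sigma^{-2}\gamma=1-|z_0|^2$. At the edge the upper bound holds with very high probability, since \eqref{eq:H1} and \eqref{eq:H2} give
\[
\|\Lambda\|\prec|1-t\Tr{H_0}|+\sigma^2\|H_0\|_2\lesssim\alpha/\sqrt N=\gamma.
\]

For the second claim, let $h_n$ be the eigenvalues of $H_0$ and put $a_n=N\sigma^4h_n^2/\alpha^2$. By Lemma \ref{lem:traces}, $a_n\le1/20$ and $\sum_na_n\ge4/5$. For Hermitian $T\in\F^{k\times k}$, the concavity of the logarithm gives
\[
|\E e^{i\tr T\Lambda}|\le\prod_n\Bigl(1+a_n\frac{\alpha^2\|T\|^2}N\Bigr)^{-1/4}\le\Bigl(1+\frac{\alpha^2\|T\|^2}{20N}\Bigr)^{-4}.
\]
These $T$ form a real space of dimension $2k-1\le3$. By Fourier inversion, $\Lambda$ has a density bounded by $C(\sqrt N/\alpha)^{2k-1}$. It remains to bound $\int_{\mc G}(\det\Lambda)^{-(k+1)/2}\,\dd\Lambda$. For $k=1$ this is $O(\log N)$. For $k=2$, passing to eigenvalues gives $C\iint|\lambda_1-\lambda_2|(\lambda_1\lambda_2)^{-3/2}\,\dd\lambda_1\dd\lambda_2\lesssim N^\xi/\epsilon$. This proves \eqref{eq:W}.

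\paragraph{The numerator:} apply \eqref{eq:dual2}, and write $\zeta=\eta+\sigma q$ and $\theta=|\zeta|^2$. Then
\[
\mc D(\by)=\E\det\bigl(|AK-h|^2+\theta K+\eta\zeta\by\by^*\bigr).
\]
At fixed $\theta$ the determinant is a polynomial in $\zeta$ with non-negative coefficients. Its modulus is therefore at most its value $\Pi(\theta)$ at $\zeta=\sqrt\theta$. Using the density of $\zeta$, and then $\Pi(\theta)\le\Pi(\theta+\sigma^2)$, we find
\begin{equation}\label{eq:D}
\mc D(\by)\lesssim\sigma^{-2}\int_{\sigma^2}^\infty e^{(2\eta\sqrt\theta-\theta)/\sigma^2}\,\Pi(\theta)\,\dd\theta.
\end{equation}
From now on $H$, $\wt H$ and $x$ refer to the point $(z',\theta)$. Since $AK-h=A'-A\by\by^*$, we have
\[
\Pi(\theta)=\det(H^{-1}-\bd\by^*-\by\bd^*+\by E\by^*),\quad\bd=(H^{-1}+hA'^*)\by,\quad E=|A\by|^2+\theta+\eta\sqrt\theta.
\]
By Sylvester's identity, $\Pi(\theta)=\det(|A'|^2+\theta)R(\theta)$, where
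\[
R(\theta)=\det\begin{pmatrix}\by^*H\by&W\\-W^*&Z\end{pmatrix},\qquad
\begin{aligned}W&=1-\by^*H\bd=\Lambda-h\by^*HA'^*\by,\\Z&=E-\bd^*H\bd=\theta\Lambda+\eta\sqrt\theta+|h|^2\theta\,\by^*\wt H\by.\end{aligned}
\]

The function $e^{-\theta/\sigma^2}\det(|A'|^2+\theta)$ is log-concave in $x$. By \eqref{eq:H1} its logarithmic derivative is $-x+o(1)$ for $|x|\le\log^2N$. It is therefore at most $Ce^{-|x|}$ times its value at $\theta_0$. Also, in both regimes \eqref{eq:x} gives
\begin{equation}\label{eq:scales}
\gamma\theta\lesssim\sigma^2(1+|x|),\qquad\text{that is,}\qquad\eta\sqrt\theta\lesssim\sigma^2(1+|x|)^{1/2}.
\end{equation}
By these bounds, \eqref{eq:D} and \eqref{eq:logdet}, the quantity \eqref{eq:ratio2} is at most a constant times
\begin{equation}\label{eq:ratio3}
e^{2N\Re(\bar z_0h)}\,\frac{\sqrt N}\alpha\int_{\theta\ge\sigma^2}e^{-|x|/2}\,\E\bigl[\mc W(\Lambda)R(\theta)\bigr]\,\dd x.
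\end{equation}
For $\Lambda>0$ and $\theta\ge\sigma^2$ we always have $R\le N^C(1+|x|)^C$. So we may restrict to $|x|\le\log^2N$, to $\mc G$, and to events of very high probability. There, concentration of quadratic forms and \eqref{eq:H2} give
\[
\|\by^*H\by\|\lesssim\alpha^2/t,\qquad\|\by^*HA'^*\by\|\lesssim t\alpha^2\le\alpha,\qquad\theta\|\by^*\wt H\by\|\lesssim t.
\]
With \eqref{eq:scales} it follows that $\|W\|\lesssim N^\xi\alpha/\sqrt N$ and $\|Z\|\lesssim N^{2\xi}t/N$. Hence
\[
R\lesssim\bigl(\|\by^*H\by\|\|Z\|+\|W\|^2\bigr)^k\lesssim(N^{2\xi}\alpha^2/N)^k.
\]
Insert this and \eqref{eq:W} in \eqref{eq:ratio3}. The powers of $\sqrt N/\alpha$ cancel, and \eqref{eq:ratio} follows because $\xi$ is arbitrary.
\end{proof}

\section{Comparison Lemma and Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:comp}
Let $\mc B$ be the space of holomorphic maps $\Psi:\{|w|<r+2\}\to\mbb C^{\binom{2N}N}$ with $\|\Psi\|<\infty$, viewed as a real Hilbert space. For $\beta=1$ we also require $\Psi$ to be real on the real axis. The components $p$ and $\bc$ are defined for every $\Psi\in\mc B$. By the Cauchy estimates,
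\begin{equation}\label{eq:Cauchy}
\sup_{|w|\le r+1}|\partial_w^j\Psi(w)|\le C_j\|\Psi\|,
\end{equation}
with constants that do not depend on $N$.

\begin{lemma}\label{lem:comparison}
Let $\Phi:\mc B\setminus\{0\}\to\mbb R$ be $C^5$ and satisfy $\Phi(c\Psi)=\Phi(\Psi)$ for all $c>0$. Suppose that $\Phi$ and its first five derivatives are bounded by $L$ on the unit sphere. Then
\[
|\E\Phi(\Psi_X)-\E\Phi(\Psi_M)|\prec Lt.
\]
\end{lemma}
\begin{proof}
Replace the entries of $X$ by those of an independent copy of $M$, one at a time. Each intermediate matrix is a non-Hermitian Wigner matrix. As a function of its entry $x$ in position $(j,k)$, its vector of minors is
\[
\Psi=\Psi_0+x\Psi_1,
\]
where $\Psi_0,\Psi_1\in\mc B$ do not depend on $x$. By Cauchy--Binet, $|\Psi_1(w)|^2$ is given by \eqref{eq:CB} with row $j$ and column $k$ of the shifted matrix deleted. So \eqref{eq:P}, with $\theta=\eta^2$ and coordinate vectors $\bu,\bv$, shows that
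\[
|\Psi_1(w)|^2\le2\max_{\mu,\nu}|G_z(i\eta)_{\mu\nu}|^2\,|\Psi(w)|^2.
\]
By \eqref{eq:Gbound} we get $\|\Psi_1\|\prec\|\Psi\|$. Since $|x|\prec N^{-1/2}$, the event $\|\Psi_1\|\le N^\xi\|\Psi_0\|$ has very high probability, and it is independent of $x$.

On this event, expand $\Phi(\Psi_0+x\Psi_1)$ to fourth order in $\Re x$ and $\Im x$. The coefficients are $O(LN^{4\xi})$ and the remainder is $O(LN^{5\xi}|x|^5)$. The latter follows from Taylor's theorem if $|x|\le N^{-\xi}/2$, and from $|\Phi|\le L$ otherwise. By moment matching, one replacement changes the expectation by $O(LN^{5\xi}(tN^{-2}+N^{-5/2}))$. There are $N^2$ replacements, and $t\ge N^{-1/2}$.
\end{proof}

Let $\chi:\mbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$.
\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{lem:comparison} to $\Phi(\Psi)=1-\chi\bigl(|p(w)|^2/(\epsilon^2\|\Psi\|^2)\bigr)$. By \eqref{eq:Cauchy} we can take $L\lesssim\epsilon^{-C}$. With \eqref{eq:smallballM} at $2\epsilon$, this gives
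\[
\P\bigl(|p(w)|\le\epsilon\|\Psi_X\|\bigr)\prec\epsilon^\beta+t\epsilon^{-C}.
\]
The first term dominates for $\epsilon\ge t^{1/(C+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\epsilon=N^{-c'}$ for a small $c'>0$. Mollify $f$ and $g$ at scale $\epsilon$, after extending $g$ by $g(0)$ to the left. This gives smooth $f_\epsilon,g_\epsilon$ within $O(\epsilon)$ of $f,g$, whose first five derivatives are $O(\epsilon^{-4})$. For $\Psi\in\mc B$, let $S(w)=|\bc(w)|^2/|p'(w)|^2$, divided by $1-|z|^2$ in the bulk. Define
\[
\Phi(\Psi):=\sum_{w\in\F:\ p(w)=0,\ p'(w)\ne0}f_\epsilon(w)\,g_\epsilon(S(w))\,\chi\Bigl(\frac{|p'(w)|^2}{\epsilon^2\|\Psi\|^2}\Bigr).
\]

We check that $\Phi$ is smooth. Let $\|\Psi\|=1$, and consider the zeros $w\in\F$ of $p$ with $|w|\le r$ and $|p'(w)|\ge\epsilon$. By \eqref{eq:Cauchy} they are $c\epsilon$-separated, so there are $O(\epsilon^{-2})$ of them. By the implicit function theorem on $\F$, each continues to a smooth function of $\Psi$ whose first five derivatives are $O(\epsilon^{-C})$. In a small enough neighbourhood of $\Psi$ no other zero contributes to $\Phi$, since a limit of contributing zeros is one of those just considered. Hence Lemma \ref{lem:comparison} applies with $L\lesssim\epsilon^{-C}$, and
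\begin{equation}\label{eq:PhiComp}
|\E\Phi(\Psi_X)-\E\Phi(\Psi_M)|\prec t\epsilon^{-C}.
\end{equation}

We remove the cutoff by a quantitative form of the argument behind Bulinskaya's lemma. Let $\Psi$ be $\Psi_X$ or $\Psi_M$. Let $\mc E$ be the event that $p$ has a zero $w_n\in\F$ with $|w_n|\le r$ and $|p'(w_n)|\le2\epsilon\|\Psi\|$; this includes the case of a multiple eigenvalue. On $\mc E$, \eqref{eq:Cauchy} gives $|p(w)|\le C\epsilon^2\|\Psi\|$ whenever $|w-w_n|\le\epsilon$, and these $w\in\F$ form a set of measure at least $\epsilon^\beta$. If $c'$ is small, Theorem \ref{thm2} therefore gives
\[
\P(\mc E)\le\epsilon^{-\beta}\int_{w\in\F,\,|w|\le r+1}\P\bigl(|p(w)|\le C\epsilon^2\|\Psi\|\bigr)\,\dd w\prec\epsilon^\beta.
\]
By \eqref{eq:overlap},
\[
\Bigl|\sum_{z_n\in\F}f(w_n)g(S_n)-\Phi(\Psi)\Bigr|\lesssim(\epsilon+1_{\mc E})\,\#\{n:|w_n|\le r\}.
\]
The expectation of the right-hand side is $O_\prec(\epsilon)$ by Proposition \ref{prop:known} iii). Together with \eqref{eq:PhiComp} and Proposition \ref{prop:gauss}, this proves \eqref{eq:main} with error $O_\prec(\epsilon+t\epsilon^{-C})$. Choosing $c'\le\kappa/(C+1)$, we obtain the theorem for any $\tau<c'$.
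\end{proof}

\appendix
\section{Trace Estimates: Proof of Lemma \ref{lem:traces}}\label{app}
The traces in the lemma are derivatives of $\ell(z,\theta):=N^{-1}\log\det(|A_z|^2+\theta)$:
\begin{equation}\label{eq:derivs}
\partial_\theta\ell=\Tr H,\qquad\partial_\theta^2\ell=-\Tr{H^2},\qquad\partial_\theta\partial_{\bar z}\ell=\Tr{AH^2},\qquad\partial_z\partial_{\bar z}\ell=\theta\Tr{H\wt H}.
\end{equation}
We study $\ell$ on
\[
\mc Q=\{(z,\theta):\ |z-z_0|\le N^{-1/3},\ |\theta-\theta_0|\le N^{-1/3},\ \theta\ge0\}.
\]
By Proposition \ref{prop:known} ii), $\|A\|\lesssim1$. In the bulk, $\|H\|\le1/\theta\lesssim t^{-2}$ on $\mc Q$. At the edge, the same proposition at the point $z_0/\sqrt{1-t}$ gives $\|A_{z_0}^{-1}\|\lesssim t^{-3/2}$, so $\|H\|\lesssim t^{-3}$ on $\mc Q$. In both cases the derivatives of $\ell$ of order one to three are $O_t(1)$ on $\mc Q$.

Write $\varrho=|z|^2$. After rescaling, Proposition \ref{prop:known} i) says that $\Tr H=m+O_\prec(1/(N\theta))$ for $\theta\in[N^{-1},N]$, where $m$ is the positive solution of
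\begin{equation}\label{eq:m}
\theta n+\frac\varrho n-\frac1m=0,\qquad n:=1+(1-t)m.
\end{equation}
Let $\ell_0=\log(\theta n^2+\varrho)-(1-t)\theta m^2$. By \eqref{eq:m} this expression is stationary in $m$, and so
\[
\partial_\theta\ell_0=m,\qquad\partial_\varrho\ell_0=m/n.
\]
At $\theta=N$ both $\ell$ and $\ell_0$ equal $\log N+O(N^{-1})$. Integrating down from there gives $\ell-\ell_0=O_\prec(N^{-1})$ for $\theta\in[N^{-1},N]$.

At $(\theta,\varrho)=(\theta_0,|z_0|^2)$, equation \eqref{eq:m} is solved by $m=n=1/t$. The derivative of its left-hand side in $m$ at this point is $t/\alpha^2\ge t^3$. By the implicit function theorem, $m$ extends smoothly to a neighbourhood of size $t^C$, with derivatives $O_t(1)$, and at the centre
\[
\dd m=-\frac{\alpha^2}{t^2}(\dd\theta+t^2\dd\varrho),\qquad\dd(m/n)=t^2\,\dd m.
\]
Expanding $\ell_0$ to second order, we find that on $\mc Q$
\[
\ell(z,\theta)=\mathrm{const}+\frac\theta t+|z|^2-\frac{\alpha^2}{2t^2}\bigl(\theta-t^2(1-|z|^2)\bigr)^2+\mc R(z,\theta),\qquad\mc R=O_t(N^{-1}).
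\]
At the edge the strip $0\le\theta\le N^{-1}$ is included, because $\partial_\theta\mc R=O_t(1)$.

The third derivatives of $\mc R$ are $O_t(1)$. So its quadratic Taylor polynomial at any point of $\mc Q$ is also $O_t(N^{-1})$ on $\mc Q$. Rescaling $\mc Q$ to unit size and using the equivalence of norms on quadratic polynomials, we get
\[
\nabla\mc R=O_t(N^{-2/3}),\qquad\nabla^2\mc R=O_t(N^{-1/3}).
\]
Now \eqref{eq:H1} and \eqref{eq:H2} follow from \eqref{eq:derivs}. The estimate \eqref{eq:logdet} follows from the bound on $\nabla\mc R$ and $t\alpha\le1$.\qed

\end{document}
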